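\documentclass[12pt]{amsart}

\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\non}{non}
\DeclareMathOperator{\cov}{cov}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\HD}{\mathrm{HD}}
\newcommand{\PD}{\mathrm{PD}}

\begin{document}

\title{Additivity of Hausdorff dimension and logarithmically thin sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we determine how far the countable stability of Hausdorff and packing dimension extends to uncountable unions. For $0\le s<d$ we show in ZFC that the additivity and the cofinality of the ideal of subsets of $\mathbb{R}^d$ of dimension at most $s$ are the uniformity and the covering number of the $\sigma$-ideal generated by sets with logarithmic covering numbers. Consequently both may differ from the corresponding invariants of Lebesgue measure, which answers two questions of Goto. We also obtain the exact thresholds for compact and for separable metric spaces.
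\end{abstract}

\maketitle

\section{Introduction}

Fremlin \cite[534B]{Fre} proved that the Hausdorff measures on $\mathbb{R}^d$ are exactly as additive as Lebesgue measure. To state his result, let $\mathcal{I}$ be a proper $\sigma$-ideal on a set $X$ that contains all singletons. Denote by
\begin{itemize}
\item $\add(\mathcal{I})$ the least number of members of $\mathcal{I}$ whose union is not in $\mathcal{I}$;
\item $\cof(\mathcal{I})$ the least size of a subfamily of $\mathcal{I}$ containing a superset of each member of $\mathcal{I}$;
\item $\non(\mathcal{I})$ the least size of a subset of $X$ that is not in $\mathcal{I}$;
\item $\cov(\mathcal{I})$ the least number of members of $\mathcal{I}$ that cover $X$.
\end{itemize}
Let $\cN$ be the ideal of Lebesgue null sets, and let $\cN^s$ be the ideal of subsets of $\mathbb{R}^d$ of zero $s$-dimensional Hausdorff measure. Then for $0<s<d$,
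\begin{equation}\label{fremlin}
\add(\cN^s)=\add(\cN)\quad\text{and}\quad \cof(\cN^s)=\cof(\cN).
\end{equation}
The other two invariants behave differently. Shelah and Stepr\=ans \cite{SS} proved the consistency of $\non(\cN^s)<\non(\cN)$, and Elekes and Stepr\=ans \cite{ES} that of $\cov(\cN)<\cov(\cN^s)$. Recently Goto \cite{Goto26} showed that $\non(\cN^s)$ and $\cov(\cN^s)$ do not depend on $s\in(0,1)$.

\medskip

Here we shall consider the counterpart of \eqref{fremlin} for the dimension itself. For an infinite cardinal $\kappa$ we say that a dimension is \emph{$\kappa$-stable} in a metric space if
\[
\dim\bigcup_{\alpha<\kappa}A_\alpha=\sup_{\alpha<\kappa}\dim A_\alpha
\]
for arbitrary subsets $A_\alpha$ of that space. The Hausdorff dimension $\dim_H$ and the packing dimension $\dim_P$ are $\aleph_0$-stable, and neither is $2^{\aleph_0}$-stable in $\mathbb{R}^d$. The point at which stability fails is governed by the $\sigma$-ideals
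\[
\HD_s=\{A\subset\mathbb{R}^d:\dim_HA\le s\},\qquad \PD_s=\{A\subset\mathbb{R}^d:\dim_PA\le s\},\qquad 0\le s<d.
\]
Goto \cite{Goto21} studied $\HD_0$ on the Cantor space, under the name $\mathrm{HDZ}$. Since it is a countable intersection of ideals $\cN^t$, he was able to deduce from Fremlin's theorem that
\begin{equation}\label{goto}
\add(\cN)\le\add(\HD_0)\quad\text{and}\quad\cof(\HD_0)\le\cof(\cN).
\end{equation}
He asked in \cite[Problem 8.3]{Goto21} whether each of these inequalities can be strict. We shall identify both cardinals in ZFC and then answer both questions.

Call a bounded set $K\subset\mathbb{R}$ \emph{thin} if it can be covered by $O(\log(1/r))$ intervals of length $r$ as $r\to0$. Let $\cL$ be the family of subsets of $\mathbb{R}$ that can be covered by countably many thin sets. Our main result is the following.

\begin{theorem}\label{main}
For all $d\ge1$ and $0\le s<d$,
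\begin{equation}\label{maineq}
\add(\HD_s)=\add(\PD_s)=\non(\cL)\quad\text{and}\quad\cof(\HD_s)=\cof(\PD_s)=\cov(\cL).
\end{equation}
Moreover, $\non(\cL)$ is equal to
\begin{itemize}
\item[(i)] the least number of sets of Hausdorff dimension zero whose union is not Lebesgue null;
\item[(ii)] the least number of sets of packing dimension zero whose union has packing dimension $d$.
\end{itemize}
The same statements hold on the Cantor space $\{0,1\}^\mathbb{N}$, with $d=1$.
\end{theorem}

\begin{remark}
Thus Hausdorff dimension is $\kappa$-stable in $\mathbb{R}^d$ if and only if packing dimension is, and this happens exactly when every set of $\kappa$ real numbers is a countable union of thin sets. By (i), it is enough to know that every union of $\kappa$ sets of Hausdorff dimension zero is Lebesgue null.
\end{remark}

In particular, at the first cardinal where stability fails, the dimension can jump directly from $0$ to $d$. No additional axiom is needed for the next statement.

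\begin{corollary}\label{chain}
There is a well-ordered increasing family of subsets of $\mathbb{R}^d$ of Hausdorff dimension zero whose union has full outer Lebesgue measure. There is also a well-ordered increasing family of sets of packing dimension zero whose union has packing dimension $d$.
\end{corollary}

\medskip

Outside Euclidean spaces the threshold is given by two classical cardinals. Besides $\add(\cN)$ we need Pawlikowski's transitive additivity $\add^*(\cN)$ \cite{Paw}, whose combinatorial form is recalled in Section \ref{slaloms}. One has
\begin{equation}\label{three}
\add(\cN)\le\add^*(\cN)\le\non(\cL).
\end{equation}

\begin{theorem}\label{metric}
Let $\kappa$ be an infinite cardinal.
\begin{itemize}
\item[(i)] Hausdorff dimension is $\kappa$-stable in every compact metric space if and only if $\kappa<\add^*(\cN)$.
\item[(ii)] Hausdorff dimension is $\kappa$-stable in every separable metric space if and only if $\kappa<\add(\cN)$.
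\item[(iii)] For every $s\in[0,\infty)$, the ideal of subsets of the Hilbert space $\ell^2$ of Hausdorff dimension at most $s$ has additivity $\add(\cN)$ and cofinality $\cof(\cN)$.
\end{itemize}
\end{theorem}

So in Hilbert space the analogues of \eqref{goto} are equalities. In $\mathbb{R}^d$ and on the Cantor space they need not be, and both of Goto's questions have a positive answer.

\begin{theorem}\label{cons}
If ZFC is consistent, then it is consistent with each of the following statements, for all $d\ge1$ and $0\le s<d$ simultaneously:
\begin{itemize}
\item[(i)] $\add(\cN)=\add^*(\cN)=\aleph_1<\add(\HD_s)$;
\item[(ii)] $\cof(\HD_s)=\aleph_1<\cof(\cN)$.
\end{itemize}
\end{theorem}

\begin{remark}
In the model for (i), Hausdorff dimension is $\aleph_1$-stable in every $\mathbb{R}^d$ but not in some compact metric space. By \eqref{fremlin} this model also contains $\aleph_1$ sets of zero $\frac12$-dimensional Hausdorff measure whose union has positive $\frac12$-dimensional Hausdorff measure, although every such union has dimension at most $\frac12$. The first inequality in \eqref{three} can be strict as well, by \cite{Paw}.
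\end{remark}

\subsection*{Strategy of proofs}

We shall work on the symbolic space and use the method of localisation introduced by Bartoszy\'nski \cite{Bar}. A bound on the dimension only records how many cylinders are used at each scale, up to a subexponential factor. At scale $2^{-m}$ a cover is therefore described by about $2^m$ bits. If the descriptions of $\kappa$ covers can be confined to a common list of length $2^{o(m)}$, then the union of the listed covers gives the same bound on the dimension. In terms of the number $M$ of bits, this requires lists of length $M^{o(1)}$.

The main difficulty is the converse, where we need to extract short lists from a single null set. A point only carries $m$ bits at scale $2^{-m}$, and a null set may use nearly all the cylinders of that scale, so points are not sufficient. Instead we attach to each word of length $M\approx2^{\sqrt m}$ an independent random family of $2^{o(m)}$ cylinders. These families are small enough to build sets of dimension zero. On the other hand, a set of positive measure meets all of them with only about $2^m$ exceptions. Combined with the Baire category argument of \cite{Bar}, this produces lists whose length is quasi-polynomial in $M$.

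Such lists are still too long. We close the gap by localising a second time, now applied to the position of each word in its list. The cardinals that arise are localisation numbers in the sense of Goldstern and Shelah \cite{GS}. In general these depend on their parameters, and the second localisation shows that they are constant over the range that we need.

\medskip

The paper is organised as follows. Section \ref{sec:pre} contains the coding of $\mathbb{R}^d$ and the description of dimension by covers. In Section \ref{sec:nets} we carry out the second localisation and relate it to thin sets. In Section \ref{sec:upper} we bound the dimension of unions from above. In Section \ref{sec:lower} we construct the random families and prove Theorem \ref{main} and Corollary \ref{chain}. Theorem \ref{metric} is proved in Section \ref{sec:metric}, and Theorem \ref{cons} in Section \ref{sec:cons}.

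\section{Preliminaries}\label{sec:pre}

Throughout, $\mathbb{N}=\{1,2,\ldots\}$, $\omega=\{0,1,\ldots\}$, and logarithms are in base $2$. We use the description of packing dimension as the modified upper box dimension (see \cite[Chapter 5]{Mat}): $\dim_PA$ is the infimum of the numbers $t$ such that $A$ is a countable union of sets of upper box dimension at most $t$.

\subsection{Symbolic space and canonical mapping}

Let $\Sigma=\{0,1\}^\mathbb{N}$. Two distinct points of $\Sigma$ are at distance $2^{-n}$, where $n$ is the length of their longest common prefix. Let $\lambda$ be the uniform Bernoulli measure. For $x\in\Sigma$ and $A\subset\Sigma$ denote by $x|_m$ the prefix of $x$ of length $m$, and by $A|_m$ the set of such prefixes of points of $A$. We identify a finite word $u$ with its cylinder $[u]$.

Let $\Phi:\Sigma\to[0,1]^d$ be the mapping for which the $i$-th coordinate of $\Phi(x)$ has binary digits $x_i,x_{d+i},x_{2d+i},\ldots$. For $A\subset\Sigma$ and $B\subset\mathbb{R}^d$ define
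\[
A^\sharp=\Phi(A)+\mathbb{Z}^d,\qquad B^\flat=\Phi^{-1}(B+\mathbb{Z}^d).
\]

\begin{lemma}\label{transfer}
The operations $\sharp$ and $\flat$ commute with unions, $A\subset(A^\sharp)^\flat$ and $B\subset(B^\flat)^\sharp$. If $B$ is Lebesgue null, then $\lambda(B^\flat)=0$. For both Hausdorff and packing dimension,
\[
\dim A^\sharp=d\cdot\dim A\quad\text{and}\quad \dim B=d\cdot\dim B^\flat.
\]
\end{lemma}

\begin{proof}
The mapping $\Phi$ is onto and sends $\lambda$ to Lebesgue measure on $[0,1]^d$, which gives the first two sentences. It maps the cylinders of length $dn$ onto the closed dyadic cubes of side $2^{-n}$, and a set of diameter at most $2^{-n}$ meets at most $3^d$ of these cubes. Hence $\dim\Phi(A)=d\cdot\dim A$. The two formulas follow by countable stability.
\end{proof}

Consequently $\HD_s$ has the same additivity and cofinality as the ideal of subsets of $\Sigma$ of Hausdorff dimension at most $s/d$, and similarly for $\PD_s$.

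\subsection{Covers and dimension}

Let $X$ be a separable metric space. For $m\ge1$ fix a countable family $\cD_m$ of sets of diameter at most $4\cdot2^{-m}$, called \emph{cells}, such that every set of diameter at most $2^{-m}$ lies in some cell of $\cD_m$. One may take balls of radius $2\cdot 2^{-m}$ centred on a $2^{-m}$-dense set, so $\cD_m$ can be chosen finite when $X$ is compact. On symbolic spaces we always take the cylinders of length $m$.

For $C_m\subset\cD_m$ denote by $\limsup_mC_m$ the set of points lying in a cell of $C_m$ for infinitely many $m$. Denote by $\liminf_mC_m$ the set of points lying in a cell of $C_m$ for all large $m$.

\begin{lemma}\label{covers}
Let $s\ge0$.
\begin{itemize}
\item[(i)] A set $A\subset X$ satisfies $\dim_HA\le s$ if and only if for every $t>s$ there are $C_m\subset\cD_m$ with $|C_m|\le2^{tm}$ and $A\subset\limsup_mC_m$.
\item[(ii)] A set $A\subset\Sigma$ satisfies $\dim_PA\le s$ if and only if for every $t>s$ there are $C_m\subset\{0,1\}^m$ with $|C_m|\le2^{tm}$ and $A\subset\liminf_mC_m$.
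\end{itemize}
\end{lemma}

\begin{proof}
(i) Suppose that $\dim_HA<t$. For each $i\ge1$ we can cover $A$ by cells $U\in\cD_{m(U)}$ with $\sum_U2^{-tm(U)}\le2^{-i}$. Let $C_m$ consist of the cells with $m(U)=m$ from all these covers. Then $|C_m|2^{-tm}\le1$. The $i$-th cover only uses indices $m\ge i/t$, so $A\subset\limsup_mC_m$. Conversely, if $|C_m|\le2^{tm}$ and $t'>t$, then $\sum_m|C_m|2^{-t'm}<\infty$, hence $\dim_H\limsup_mC_m\le t'$.

(ii) Suppose that $\dim_PA<t'<t$, and write $A=\bigcup_iA_i$ with each $A_i$ of upper box dimension less than $t'$. Let $C_m$ be the union of the sets $A_i|_m$ with $i\le m$ that have at most $2^{t'm}$ elements. Then $A\subset\liminf_mC_m$, and $|C_m|\le m2^{t'm}\le2^{tm}$ for large $m$. We replace the remaining finitely many $C_m$ by the empty set. Conversely, $\liminf_mC_m$ is the union of the closed sets
\begin{equation}\label{Fn}
F_n=\{z\in\Sigma:z|_m\in C_m\text{ for all }m\ge n\},
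\end{equation}
and each of them has upper box dimension at most $t$.
\end{proof}

\subsection{Slaloms}\label{slaloms}

A \emph{slalom} is a sequence of sets $S(n)\subset\omega$ with $|S(n)|\le n$. It \emph{localises} $f\in\omega^\mathbb{N}$ if $f(n)\in S(n)$ for all large $n$. We have the following theorem (see also \cite[Section 2.3]{BJ}).

\begin{theorem}[Bartoszy\'nski \cite{Bar}]\label{bart}
The cardinal $\add(\cN)$ is the least size of a family $F\subset\omega^\mathbb{N}$ such that no slalom localises all members of $F$. The cardinal $\cof(\cN)$ is the least size of a family of slaloms such that each $f\in\omega^\mathbb{N}$ is localised by one of them.
\end{theorem}

A family $F\subset\omega^\mathbb{N}$ is \emph{bounded} if there are integers $b_n$ with $f(n)<b_n$ for all $f\in F$ and all $n$. We define $\add^*(\cN)$ as the least size of a bounded family such that no slalom localises all its members. Pawlikowski \cite{Paw} showed that this is the transitive additivity of $\cN$, but we shall only use the combinatorial definition.

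\section{Nets and thin sets}\label{sec:nets}

Let $w:\mathbb{N}\to[1,\infty)$. A \emph{$w$-net} is a sequence $S=(S_m)$ of sets $S_m\subset\{0,1\}^m$ with $|S_m|\le w(m)$ for all large $m$. Write $\langle S\rangle=\liminf_mS_m$. Denote by $\non(w)$ the least size of a subset of $\Sigma$ contained in no set $\langle S\rangle$ with $S$ a $w$-net. Denote by $\cov(w)$ the least number of such sets $\langle S\rangle$ that cover $\Sigma$.

We shall only consider functions $w$ that lie, for large $m$, between
\[
w_0(m)=2^{\sqrt{\log m}}\quad\text{and}\quad w_1(m)=2^{(\log m)^3}.
\]
For these $w$ every set $\langle S\rangle$ is $\lambda$-null, and every countable set lies in some $\langle S\rangle$. Hence both cardinals are well defined and uncountable. Clearly $\non(w)$ is non-decreasing and $\cov(w)$ is non-increasing in $w$. The next proof is a sequential composition in the sense of \cite[Section 4]{Bla}.

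\begin{proposition}\label{twice}
We have $\non(w_0)=\non(w_1)$ and $\cov(w_0)=\cov(w_1)$.
\end{proposition}

\begin{proof}
Let $S$ be a $w_1$-net. For large $j$ we have $|S_{2^j}|\le2^{j^3}$, so we can choose mappings
\[
e_j:\{0,1\}^{j^3}\to\{0,1\}^{2^j},\quad j\ge1,
\]
whose range contains $S_{2^j}$ for large $j$. For $x\in\Sigma$ choose $y_j\in\{0,1\}^{j^3}$ with $e_j(y_j)=x|_{2^j}$ if this is possible, and choose $y_j$ arbitrarily otherwise. Denote the concatenation by $y(x,S)=y_1y_2\cdots\in\Sigma$. The word $y_j$ ends at position $n_j=\sum_{i\le j}i^3\le j^4$.

Let $S'$ be a second $w_1$-net. Define $T=T(S,S')$ by $T_1=\emptyset$ and, for $2^{j-1}<m\le2^j$,
\[
T_m=\{e_j(v)|_m: v\text{ consists of the last }j^3\text{ letters of a word in }S'_{n_j}\}.
\]
For large $j$,
\[
|T_m|\le2^{(4\log j)^3}\le2^{\sqrt{j-1}}\le w_0(m),
\]
so $T$ is a $w_0$-net. By construction,
\begin{equation}\label{comp}
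x\in\langle S\rangle\ \text{ and }\ y(x,S)\in\langle S'\rangle\quad\Longrightarrow\quad x\in\langle T(S,S')\rangle.
\end{equation}

If $E\subset\Sigma$ and $|E|<\non(w_1)$, choose first $S$ with $E\subset\langle S\rangle$, and then $S'$ with $y(x,S)\in\langle S'\rangle$ for all $x\in E$. By \eqref{comp} we get $E\subset\langle T(S,S')\rangle$. Hence $\non(w_1)\le\non(w_0)$.

If $\mathcal{S}$ is a family of $w_1$-nets such that the sets $\langle S\rangle$, $S\in\mathcal{S}$, cover $\Sigma$, then by \eqref{comp} so do the sets $\langle T(S,S')\rangle$ with $S,S'\in\mathcal{S}$. As $\mathcal{S}$ is infinite, $\cov(w_0)\le\cov(w_1)$. The reverse inequalities hold by monotonicity.
\end{proof}

\begin{corollary}\label{thin}
If $w_0(m)\le w(m)\le w_1(m)$ for all large $m$, then $\non(w)=\non(\cL)$ and $\cov(w)=\cov(\cL)$.
\end{corollary}

\begin{proof}
We use $\sharp$ and $\flat$ with $d=1$. If $S$ is a net with $|S_m|\le m$ for large $m$, then $\langle S\rangle$ is a countable union of sets of the form \eqref{Fn}, and their images under $\Phi$ are thin. Hence $\langle S\rangle^\sharp\in\cL$.

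Conversely, let $B\in\cL$. Then $B^\flat\subset\bigcup_iK_i$, where $K_i|_m$ has at most $c_im$ elements for all $m$, for some constants $c_i$. Let $S_m$ be the union of the sets $K_i|_m$ with $i\le m$ and $c_i\le m$. Then $|S_m|\le m^3$ and $B^\flat\subset\langle S\rangle$.

The operations $\sharp$ and $\flat$ change the cardinality of a set by at most a countable factor. So by Lemma \ref{transfer}, each of $\non(\cL)$ and $\cov(\cL)$ lies between the corresponding cardinals for $w(m)=m$ and $w(m)=m^3$. The conclusion follows from Proposition \ref{twice}.
\end{proof}

For $x\in\Sigma$ the functions $n\mapsto x|_n$, with words coded by integers, form a bounded family. Together with Theorem \ref{bart} and Corollary \ref{thin} this proves \eqref{three}.

\section{Upper bound for the dimension of unions}\label{sec:upper}

Let $X$ be a separable metric space and fix $s\ge0$. Denote by $\mathcal{T}_m$ the set of $m$-tuples of finite subsets of $\cD_m$. For each $A\subset X$ with $\dim_HA\le s$ and each $k\ge1$, choose $(C^k_m)_{m\ge1}$ by Lemma \ref{covers}(i) with $t=s+1/k$. We call
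\[
c_A(m)=(C^1_m,\ldots,C^m_m)\in\mathcal{T}_m,\quad m\ge1,
\]
the \emph{code} of $A$. For $A\subset\Sigma$ with $\dim_PA\le s$ the code is defined in the same way from Lemma \ref{covers}(ii).

\begin{lemma}\label{absorb}
Let $L=(L_m)$ be a sequence of finite sets $L_m\subset\mathcal{T}_m$ with $|L_m|\le2^{o(m)}$. Then there is a set $B(L)\subset X$ with $\dim_HB(L)\le s$ that contains every set $A$ whose code satisfies $c_A(m)\in L_m$ for all large $m$. The same holds for packing dimension on $\Sigma$.
\end{lemma}

\begin{proof}
For $m\ge k$ let $B^k_m$ be the union of those families of at most $2^{(s+1/k)m}$ cells that occur as the $k$-th entry of a member of $L_m$. For $m<k$ let $B^k_m=\emptyset$. For fixed $k$ and large $m$ we have $|B^k_m|\le2^{(s+2/k)m}$. So by Lemma \ref{covers} the set
\[
B(L)=\bigcap_{k\ge1}\limsup_mB^k_m
\]
has Hausdorff dimension at most $s$. If $c_A(m)\in L_m$ for all large $m$, then for each $k$ we have $C^k_m\subset B^k_m$ for all large $m$, hence $A\subset B(L)$. For packing dimension replace $\limsup$ by $\liminf$.
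\end{proof}

\begin{proposition}\label{upper}
Let $0\le s<1$, and let $\mathcal{I}$ be the ideal of subsets of $\Sigma$ of Hausdorff dimension at most $s$, or that of subsets of packing dimension at most $s$. Then $\add(\mathcal{I})\ge\non(\cL)$ and $\cof(\mathcal{I})\le\cov(\cL)$.
\end{proposition}

\begin{proof}
On $\Sigma$ we may identify $\mathcal{T}_m$ with the set of binary words of length $m2^m$. For $A\in\mathcal{I}$ let
\[
x_A=c_A(1)c_A(2)\cdots\in\Sigma.
\]
The word $c_A(m)$ ends at position $p_m=\sum_{i\le m}i2^i\le4^m$. Given a $w_0$-net $S$, let $L_m$ be the set of suffixes of length $m2^m$ of the words in $S_{p_m}$. For large $m$ we have $|L_m|\le2^{\sqrt{2m}}$. Thus Lemma \ref{absorb} gives a set $B_S\in\mathcal{I}$ such that
\[
x_A\in\langle S\rangle\quad\Longrightarrow\quad A\subset B_S.
\]
Therefore fewer than $\non(w_0)$ members of $\mathcal{I}$ lie in a single set $B_S$. Also, if the sets $\langle S\rangle$, $S\in\mathcal{S}$, cover $\Sigma$, then $\{B_S:S\in\mathcal{S}\}$ is cofinal in $\mathcal{I}$. We conclude by Corollary \ref{thin}.
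\end{proof}

\section{Random hitting families and the lower bound}\label{sec:lower}

\subsection{Random hitting families}

The following lemma is a form of the standard probabilistic construction of dispersers, which goes back to Sipser \cite{Sip}. We include the proof, with the parameters that we need.

\begin{lemma}\label{hit}
Let $\ell,M,j\ge1$ be integers. There are non-empty sets $G(u)\subset\{0,1\}^\ell$, $u\in\{0,1\}^M$, with $|G(u)|\le j(M+2)$, such that for every $T\subset\{0,1\}^\ell$ with $|T|\ge2^\ell/j$,
\[
\#\{u\in\{0,1\}^M:G(u)\cap T=\emptyset\}<2^\ell.
\]
\end{lemma}

\begin{proof}
Let $G(u)$ consist of $j(M+2)$ words drawn uniformly from $\{0,1\}^\ell$, all the draws being independent. For fixed $T$ and $u$,
\[
\mathbb{P}(G(u)\cap T=\emptyset)\le(1-1/j)^{j(M+2)}\le2^{-(M+2)},
\]
and these events are independent for different $u$. Write $Q=2^\ell$. There are at most $2^Q$ choices of $T$ and at most $2^{MQ}$ choices of $Q$ distinct words $u$. Hence the conclusion fails with probability at most
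\[
2^Q\cdot2^{MQ}\cdot2^{-(M+2)Q}=2^{-Q}<1.\qedhere
\]
\end{proof}

\subsection{Two sets of dimension zero}

Let $m_0=0$, $M_0=1$ and, for $j\ge1$,
\[
m_j=j!,\qquad\ell_j=m_j-m_{j-1},\qquad M_j=\lceil2^{\sqrt{m_j}}\rceil.
\]
The \emph{$j$-th block} of $z\in\Sigma$ is the word $z^{(j)}\in\{0,1\}^{\ell_j}$ formed by the letters in positions $m_{j-1}+1,\ldots,m_j$. Fix families $G_j(u)$ given by Lemma \ref{hit} for the parameters $\ell_j,M_j,j$. For $x\in\Sigma$ shortly write $G_j(x)=G_j(x|_{M_j})$, and define
\begin{align*}
Z_x&=\{z\in\Sigma:z^{(j)}\in G_j(x)\text{ for infinitely many }j\},\\
P_x&=\{z\in\Sigma:z^{(j)}\in G_j(x)\text{ for all }j\}.
\end{align*}

\begin{lemma}\label{zero}
For every $x\in\Sigma$ we have $\dim_HZ_x=0$ and $\dim_PP_x=0$.
\end{lemma}

\begin{proof}
We have $\log|G_j(x)|=O(\sqrt{m_j})$. The points with $z^{(j)}\in G_j(x)$ fill $2^{m_{j-1}}|G_j(x)|=2^{o(m_j)}$ cylinders of length $m_j$, so $\dim_HZ_x=0$ by Lemma \ref{covers}(i). For $m_{j-1}<m\le m_j$, the logarithm of the number of words in $P_x|_m$ is at most
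\[
\sum_{i\le j}\log|G_i(x)|=O(j\sqrt{m_j})=o(m_{j-1}).
\]
Hence $P_x$ has upper box dimension zero.
\end{proof}

The use of a compact set of positive measure and of Baire's theorem in part (i) of the next proposition follows \cite{Bar}.

\begin{proposition}\label{lower}
Let $B\subset\Sigma$.
\begin{itemize}
\item[(i)] If $\lambda(B)=0$, then there is a $w_1$-net $S$ such that $x\in\langle S\rangle$ whenever $Z_x\subset B$.
\item[(ii)] If $\dim_PB<1$, then there is a $w_1$-net $S$ such that $x\in\langle S\rangle$ whenever $P_x\subset B$.
\end{itemize}
\end{proposition}

\begin{proof}
In both cases it is enough to find sets $L_j\subset\{0,1\}^{M_j}$, depending only on $B$, such that
\begin{equation}\label{lists}
|L_j|\le j2^{m_j}\quad\text{and}\quad x|_{M_j}\in L_j\ \text{ for all large }j,
\end{equation}
for every $x$ under consideration. Indeed, put $S_1=\emptyset$ and $S_n=\{u|_n:u\in L_j\}$ for $M_{j-1}<n\le M_j$. Then $x\in\langle S\rangle$. Since $\log n\ge\sqrt{m_{j-1}}$, for large $j$ we have
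\[
\log|S_n|\le m_j+\log j\le m_{j-1}^{3/2}\le(\log n)^3,
\]
so $S$ is a $w_1$-net.

(i) Take a compact set $K\subset\Sigma\setminus B$ with $\lambda(K)>0$. Replacing $K$ by the support of $\lambda|_K$, we may assume that $\lambda(K\cap[\sigma])>0$ whenever $K\cap[\sigma]\neq\emptyset$. Enumerate the words with this property as $\sigma_1,\sigma_2,\ldots$, and define
\[
T_{i,j}=\{z^{(j)}:z\in K\cap[\sigma_i]\}.
\]
Note that $|T_{i,j}|\ge2^{\ell_j}\lambda(K\cap[\sigma_i])$. Let $L_j$ be the set of words $u\in\{0,1\}^{M_j}$ for which there is an $i\le j$ with
\[
\lambda(K\cap[\sigma_i])\ge1/j\quad\text{and}\quad G_j(u)\cap T_{i,j}=\emptyset.
\]
By Lemma \ref{hit} we have $|L_j|\le j2^{\ell_j}$.

Suppose that $Z_x\subset B$. The sets
\[
U_n=\{z\in\Sigma:z^{(j)}\in G_j(x)\text{ for some }j\ge n\}
\]
are open, and their intersection $Z_x$ is disjoint from $K$. By Baire's theorem some $U_n\cap K$ is not dense in $K$, that is, $U_n\cap K\cap[\sigma_i]=\emptyset$ for some $n$ and $i$. This means that $G_j(x)\cap T_{i,j}=\emptyset$ for all $j\ge n$. For large $j$ we also have $i\le j$ and $\lambda(K\cap[\sigma_i])\ge1/j$. Hence \eqref{lists} holds.

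(ii) By Lemma \ref{covers}(ii) there are $t<1$ and sets $C_m$ with $|C_m|\le2^{tm}$ and $B\subset\liminf_mC_m$. Let $T_j$ be the set of words of length $\ell_j$ that are not the $j$-th block of any word in $C_{m_j}$. Since $\ell_j/m_j\to1$, for large $j$ we have $|T_j|\ge2^{\ell_j-1}\ge2^{\ell_j}/j$. For these $j$ let
\[
L_j=\{u\in\{0,1\}^{M_j}:G_j(u)\cap T_j=\emptyset\},
\]
and let $L_j=\emptyset$ for the others. By Lemma \ref{hit} we have $|L_j|\le2^{\ell_j}$.

Suppose that $P_x\subset B$. The non-empty compact set $P_x$ is covered by the closed sets $F_n$ in \eqref{Fn}. By Baire's theorem there are $n$ and a word $\sigma$ with $\emptyset\neq P_x\cap[\sigma]\subset F_n$. Take $j$ such that $m_{j-1}$ is at least $n$ and at least the length of $\sigma$. As $P_x$ is a product of the sets $G_i(x)$, every word in $G_j(x)$ is the $j$-th block of a point of $P_x\cap[\sigma]$, hence of a word in $C_{m_j}$. Therefore $G_j(x)\cap T_j=\emptyset$, and \eqref{lists} holds.
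\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{main}]
We first work on $\Sigma$. Let $\mathcal{I}$ be one of the ideals in Proposition \ref{upper}. By Corollary \ref{thin} there is a set $E\subset\Sigma$ of size $\non(\cL)$ that is contained in $\langle S\rangle$ for no $w_1$-net $S$. By Proposition \ref{lower},
\begin{equation}\label{big}
\bigcup_{x\in E}Z_x\ \text{ is not }\lambda\text{-null}\quad\text{and}\quad\dim_P\bigcup_{x\in E}P_x=1.
\end{equation}
Sets of Hausdorff dimension less than $1$ are $\lambda$-null. So \eqref{big} and Lemma \ref{zero} give $\add(\mathcal{I})\le\non(\cL)$.

Next let $\mathcal{B}$ be cofinal in $\mathcal{I}$. For $B\in\mathcal{B}$ let $S^B$ be the net given by Proposition \ref{lower}, using part (i) for Hausdorff dimension and part (ii) for packing dimension. For each $x\in\Sigma$, some $B\in\mathcal{B}$ contains $Z_x$ (resp.\ $P_x$), and then $x\in\langle S^B\rangle$. Hence $\cof(\mathcal{I})\ge\cov(w_1)=\cov(\cL)$.

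Together with Proposition \ref{upper} this proves \eqref{maineq} on $\Sigma$. The numbers in (i) and (ii) are at least $\non(\cL)$ by \eqref{maineq} with $s=0$, and at most $\non(\cL)$ by \eqref{big}. Finally, Lemma \ref{transfer} carries \eqref{maineq} over to $\mathbb{R}^d$, and shows that the sets $Z_x^\sharp$ and $P_x^\sharp$ have the properties needed for (i) and (ii) there.
\end{proof}

\begin{proof}[Proof of Corollary \ref{chain}]
Enumerate the set $E$ above as $\{x_\alpha:\alpha<\non(\cL)\}$ and let
\[
A_\alpha=\mathbb{Q}^d+\bigcup_{\beta\le\alpha}Z_{x_\beta}^\sharp.
\]
Each $A_\alpha$ is a union of fewer than $\non(\cL)$ sets of Hausdorff dimension zero, so it has Hausdorff dimension zero. By \eqref{big} the union of the $A_\alpha$ is not null. Being invariant under $\mathbb{Q}^d$, it has full outer measure by the Lebesgue density theorem. For packing dimension use the sets $\bigcup_{\beta\le\alpha}P_{x_\beta}^\sharp$.
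\end{proof}

\section{Extension to metric spaces}\label{sec:metric}

When the alphabet is allowed to grow, a single letter can carry all the information to be localised, and no random construction is needed. Let $b=(b_k)_{k\ge0}$ be a sequence in $\mathbb{N}\cup\{\infty\}$, and define
\[
X_b=\prod_{i\ge1}\{a\in\omega:a<\max\{2^{i^2},b_{i-1}\}\}
\]
with the same metric as on $\Sigma$. This space is separable, and it is compact if all the $b_k$ are finite.

\begin{lemma}\label{large}
To each $g\in\omega^\mathbb{N}$ with $g(k)<b_k$ for all $k$ one can attach a set $Y_g\subset X_b$ of Hausdorff dimension zero with the following property. For every $B\subset X_b$ with $\dim_HB<\infty$ there are sets $L_k\subset\omega$ with $|L_k|\le2^{k^5}$ for large $k$, such that $Y_g\subset B$ implies $g(k)\in L_k$ for all large $k$.
\end{lemma}

\begin{proof}
Enumerate the finite prefixes of points of $X_b$ as $\tau_1,\tau_2,\ldots$, and write $|\tau|$ for the length of $\tau$. For $k\ge2$ let $R_k(g)$ be the set of words of length $k^4$ of the form
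\[
\tau_l\,a_{|\tau_l|+1}\cdots a_k\,g(k)\,0\cdots0,\qquad l\le k,\quad|\tau_l|\le k,\quad0\le a_i<2^{i^2}.
\]
Let $Y_g$ be the set of points having a prefix in $R_k(g)$ for infinitely many $k$. Since $|R_k(g)|\le k2^{k^3}=2^{o(k^4)}$, Lemma \ref{covers}(i) gives $\dim_HY_g=0$.

Let $\dim_HB<t<\infty$, and take $C_m$ with $|C_m|\le2^{tm}$ and $B\subset\limsup_mC_m$. Let $L_k$ be the set of $(k+1)$-th letters of the words in $\bigcup_{k<m\le k^4}C_m$. Then $|L_k|\le k^42^{tk^4}\le2^{k^5}$ for large $k$.

Suppose that $g(k)\notin L_k$ for infinitely many $k$. We shall find a point of $Y_g\setminus B$. Fix an integer $n>t$. Call a word \emph{free} if it has length at least $n$ and, for each $m>n$, it has no prefix in $C_m$. All words of length $n$ are free.

Given a free word $\tau_l$, choose $k\ge\max\{2,l,|\tau_l|\}$ with $g(k)\notin L_k$. For $i=|\tau_l|+1,\ldots,k$ we have $2^{i^2}>|C_i|$, so we can successively append letters $a_i<2^{i^2}$ while keeping the word free. Then append $g(k)$, followed by zeros up to length $k^4$. Every new prefix has $(k+1)$-th letter $g(k)\notin L_k$, so the word is still free. Thus each free word has a longer free extension in some $R_k(g)$. Repeating this step gives a point of $Y_g$ outside $\limsup_mC_m$.
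\end{proof}

\begin{proof}[Proof of Theorem \ref{metric}]
Let $X$ be separable and $s\in[0,\infty)$. Each set $\mathcal{T}_m$ in Section \ref{sec:upper} is countable, so we may view the codes $c_A$ as elements of $\omega^\mathbb{N}$. If $X$ is compact, then each $\mathcal{T}_m$ is finite and the codes form a bounded family. By Lemma \ref{absorb}, each slalom determines a set of dimension at most $s$ that contains every $A$ whose code it localises. By Theorem \ref{bart} and the definition of $\add^*(\cN)$, this proves the ``if'' parts of (i) and (ii). It also shows that the ideal in (iii) has additivity at least $\add(\cN)$ and cofinality at most $\cof(\cN)$.

For the converses let $n_k=2^{k^5}$. For $f\in\omega^\mathbb{N}$ let $f^*(k)$ be an integer that codes the tuple $(f(1),\ldots,f(n_{k+1}))$. Given sets $L_k$ with $|L_k|\le n_k$ for large $k$, define a slalom $S$ as follows. For such $k$ and $n_k\le n<n_{k+1}$, let $S(n)$ consist of the $n$-th entries of the tuples coded in $L_k$, and let $S(n)=\emptyset$ for the remaining $n$. If $f^*(k)\in L_k$ for all large $k$, then $S$ localises $f$. So by Lemma \ref{large}, each set $B\subset X_b$ of finite dimension determines a slalom $S^B$ such that, whenever $f^*(k)<b_k$ for all $k$,
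\begin{equation}\label{loc}
Y_{f^*}\subset B\quad\Longrightarrow\quad S^B\text{ localises }f.
\end{equation}

Take a bounded family $F$ of size $\add^*(\cN)$ that no single slalom localises. Then $\{f^*:f\in F\}$ is bounded by a sequence $b$ of integers. By \eqref{loc}, the union of the sets $Y_{f^*}$, $f\in F$, has infinite dimension in the compact space $X_b$. This proves (i).

Now take $b_k=\infty$ for all $k$, so that $X_b=\omega^\mathbb{N}$. Let $(e_\tau)$ be an orthonormal basis of $\ell^2$ indexed by the non-empty finite words. The mapping
\[
z\mapsto\sum_{m\ge1}2^{-m}e_{z|_m}
\]
multiplies all distances by $\sqrt{2/3}$, so we may regard $X_b$ as a subset of $\ell^2$. By \eqref{loc} and Theorem \ref{bart}, some union of $\add(\cN)$ sets $Y_{f^*}$ has infinite dimension. Moreover, if $\mathcal{B}$ is cofinal in the ideal in (iii), then each $f\in\omega^\mathbb{N}$ is localised by one of the slaloms $S^{B\cap X_b}$, $B\in\mathcal{B}$. Hence $|\mathcal{B}|\ge\cof(\cN)$. This proves (ii) and (iii).
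\end{proof}

\section{Application to Goto's questions}\label{sec:cons}

By Theorem \ref{main}, it remains to compute $\non(\cL)$ and $\cov(\cL)$ in suitable models. By Corollary \ref{thin} we may use nets with $|S_m|\le m$.

\subsection{Additivity}

Let $X$ be a perfect Polish space and $Y$ a Polish space. Let ${\sqsubset}\subset X\times Y$ be an increasing union of closed relations $\sqsubset_n$ whose sections $\{x:x\sqsubset_ny\}$ are nowhere dense. A forcing notion is \emph{good} if for every name $\dot y$ for an element of $Y$ there is a non-empty countable set $H\subset Y$ with the following property: if $x\in X$ and $x\not\sqsubset y$ for all $y\in H$, then it is forced that $x\not\sqsubset\dot y$. We need the following preservation theorem (see also \cite[Section 6.4]{BJ} and \cite[Section 4]{CM}).

\begin{theorem}[Judah and Shelah \cite{JS}, Brendle \cite{Bre}]\label{pres}
A finite support iteration of ccc forcing notions, each of which is forced to be good, is good.
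\end{theorem}

Let $\exp_0(k)=k$ and $\exp_{e+1}(k)=2^{\exp_e(k)}$. Put $b_k=\exp_k(k)$ and $X=\prod_{k\ge1}\{0,\ldots,b_k-1\}$. Let $Y$ be the space of pairs $(e,S)$, where $e\in\omega$, $S(k)\subset\{0,\ldots,b_k-1\}$ and $|S(k)|\le\exp_e(k)$ for all $k$. Define
\[
x\sqsubset_n(e,S)\quad\Longleftrightarrow\quad x(k)\in S(k)\text{ for all }k\ge n.
\]
These relations are closed, and their sections are nowhere dense because $\exp_e(k)<b_k$ for $k>e$.

We use a bounded localisation forcing $\mathbb{L}$. Its conditions are the pairs $(n,p)$, where $n\ge1$ and $p=(p_m)_{m\ge1}$ satisfies $p_m\subset\{0,1\}^m$ and $|p_m|\le\min\{m,n\}$. A condition $(n',p')$ extends $(n,p)$ if $n'\ge n$, $p'_m\supset p_m$ for all $m$, and $p'_m=p_m$ for $m<n$. The counting of linked pieces in the next proof is in the manner of \cite{KO,BM}.

\begin{lemma}\label{good}
The forcing $\mathbb{L}$ is ccc and good. It adds a net $S$ with $|S_m|\le m$ such that $\langle S\rangle$ contains every point of $\Sigma$ in the ground model.
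\end{lemma}

\begin{proof}
Let $r\ge2$. Divide the conditions with first coordinate $n$ into classes according to $(p_m)_{m<rn}$. There are at most $2^{2^{rn}}$ classes. Any $r$ conditions $(n,p^1),\ldots,(n,p^r)$ in one class have the common extension $(rn,q)$, where $q_m=\bigcup_ip^i_m$. Taking $r=2$ shows that $\mathbb{L}$ is ccc.

Given $x\in\Sigma$ and $(n,p)$, adding $x|_m$ to $p_m$ for every $m>n$ gives an extension with first coordinate $n+1$. So by density, the sets $S_m=p_m$, for $(n,p)$ in the generic filter with $n>m$, form the required net.

Let $(\dot e,\dot S)$ be a name for an element of $Y$. For $n\ge1$ and $e\in\omega$, let $S^{n,e}(k)$ be the set of $v<b_k$ such that some condition $(n,p)$ forces both $\dot e=e$ and $v\in\dot S(k)$. Apply the first paragraph with $r=\exp_e(k)+1$. Each class contributes fewer than $r$ values $v$, since otherwise some condition would force $\dot e=e$ and $|\dot S(k)|\ge r$. Hence for large $k$,
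\[
|S^{n,e}(k)|\le\exp_e(k)\cdot2^{2^{rn}}\le\exp_{e+4}(k).
\]
After replacing finitely many $S^{n,e}(k)$ by the empty set we get $(e+4,S^{n,e})\in Y$. Let $H$ be the set of these pairs.

Suppose that $x\in X$ and that some condition forces $x\sqsubset(\dot e,\dot S)$. Then there are $e$, $k_0$ and a condition $(n,p)$ forcing that $\dot e=e$ and that $x(k)\in\dot S(k)$ for all $k\ge k_0$. Hence $x\sqsubset(e+4,S^{n,e})$. This shows that $\mathbb{L}$ is good.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cons}(i)]
Start from a model of the continuum hypothesis. Take a Luzin set $F\subset X$, that is, a set of size $\aleph_1$ whose intersection with each meagre set is countable. Force with the finite support iteration of $\mathbb{L}$ of length $\omega_2$. The iteration is ccc, so cardinals are preserved.

Every subset of $\Sigma$ of size $\aleph_1$ in the final model is contained in an intermediate model. By Lemma \ref{good} it is contained in $\langle S\rangle$ for the net $S$ added at the next step. Hence $\add(\HD_s)=\non(\cL)\ge\aleph_2$.

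By Theorem \ref{pres} the iteration is good. Let $\dot y$ be a name for an element of $Y$, and let $H$ be the corresponding countable set. The set of $x$ with $x\sqsubset y$ for some $y\in H$ is meagre. So all but countably many $x\in F$ are forced to satisfy $x\not\sqsubset\dot y$. Taking $e=0$, we see that in the final model no slalom localises all members of the bounded family $F$. Therefore $\add^*(\cN)=\aleph_1$, and $\add(\cN)=\aleph_1$ by \eqref{three}.
\end{proof}

\subsection{Cofinality}

We use the Laver model, obtained from a model $V$ of the continuum hypothesis by a countable support iteration of Laver forcing of length $\omega_2$. In this model $\cof(\cN)=\aleph_2$, and the \emph{Laver property} holds: for every $f\in\omega^\omega$ bounded by a function in $V$ there is a sequence $(R(n))_{n\in\omega}\in V$ with $|R(n)|\le2^n$ and $f(n)\in R(n)$ for all $n$. See \cite[Sections 6.3 and 7.6]{BJ}. The same property was used in \cite{ES} to cover $\mathbb{R}^d$ by $\aleph_1$ members of $\cN^s$.

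\begin{proof}[Proof of Theorem \ref{cons}(ii)]
Let $x\in\Sigma$ belong to the Laver model. Apply the Laver property to $f(n)=x|_{2^{n+1}}$, with words coded by integers, to obtain $R\in V$. For $2^n\le m<2^{n+1}$ let $S_m$ be the set of prefixes of length $m$ of the words of length $2^{n+1}$ coded in $R(n)$. Then $S\in V$, $|S_m|\le m$ and $x\in\langle S\rangle$. There are only $\aleph_1$ nets in $V$. Hence, by Corollary \ref{thin} and Theorem \ref{main},
\[
\cof(\HD_s)=\cov(\cL)=\aleph_1<\aleph_2=\cof(\cN).\qedhere
\]
\end{proof}

\end{document}
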